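\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\as}{\overset{\text{a.s.}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Centers of the Cauchy distribution\\ via the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution is completely mixable if several random variables having that distribution can be coupled so that their sum is constant. Without a mean, the constant need not be unique. Puccetti, Rigo, Wang and Wang proved that, for $n\ge2$ standard Cauchy random variables, the possible constants $C$ are exactly those satisfying
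$$|C|\le\frac{n\log(n-1)}{\pi}.$$
We give a short and elementary proof of their theorem. Averaging independent copies of a random vector preserves Cauchy marginals, while it drives an integrable sum to its expectation. It is thus enough to find a coupling whose sum has \emph{mean} $C$, and this takes a single trigonometric integral.

\medskip
\textbf{MSC2020 subject classification}: Primary 60E05, Secondary 60E07.
\end{abstract}

\section{Introduction}\label{intro}

Couplings with a constant sum solve a number of extremal problems with fixed marginals, notably in risk aggregation, and their existence is the subject of the theory of mixability \cite{WW11,WW16}. For integrable marginals, the constant is found by taking expectations. Without integrability, it may depend on the coupling.

This note concerns the Cauchy case. Puccetti, Rigo, Wang and Wang \cite[Theorem~4.2]{PRWW} proved that a real number $C$ is the almost sure sum of $n\ge2$ standard Cauchy random variables precisely when
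\begin{equation}\label{eq:main}
|C|\le C_n:=\frac{n\log(n-1)}{\pi}.
\end{equation}
We give a new proof of this result (Theorem~\ref{th:cauchy}), for all $n\ge 2$ and with the end-points included. The only general theorems it uses are the weak law of large numbers and Prokhorov's theorem in $\R^n$.

Let us fix the terminology. An \emph{$n$-complete mix} for a probability measure $\nu$ on $\R$ is a random vector $(X_1,\dots,X_n)$ whose coordinates all have law $\nu$ and satisfy $X_1+\dots+X_n\as nc$ for some $c\in\R$. The number $c$ is then called an \emph{$n$-center} of $\nu$.

That $0$ is an $n$-center of the standard Cauchy distribution follows from the work of R\"uschendorf and Uckelmann \cite{RU02} on symmetric unimodal laws. Simons \cite{S77} had observed that the expectation of a sum of three random variables is not determined by the marginals, and Chen and Shepp \cite{CS83} had found centered Cauchy variables, of unequal scales, with a nonzero constant sum. Simons' phenomenon has recently been extended to higher-dimensional marginals by Whitmeyer \cite{W26}, using skewed stable laws. See also \cite[Section~6.3]{CW24} for the risk management context.

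The only earlier proof of the sharp range \eqref{eq:main} that we know of is the original one. There, necessity is deduced from an inequality for averaged quantiles. For sufficiency, the Cauchy law is decomposed into a continuum of measures, each consisting of atoms and a uniform part. This requires a long analysis of an implicitly defined function, a lemma on uncountable mixtures, and the mixability theorem of \cite{WW11} for monotone densities.

All these steps are avoided here. The key observation is Lemma~\ref{le:average}: for Cauchy marginals, \emph{an integrable sum can be replaced by its expectation}. Hence there is no need to balance the sum exactly. We only have to make the tails cancel, which is done in Lemma~\ref{le:coupling}.

Several ingredients have precedents, although no result of the papers just cited is used in the proof. The truncation in Proposition~\ref{pr:bound} is, up to an affine change, the dual function of \cite{EP06}, which also appears in \cite[Section~3]{PRWW}. Convex combinations of two independent Cauchy mixes, and tightness of couplings, are used in Example~4.1 and Proposition~3.1 of \cite{PRWW}. Proposition~2.4 of that paper applies the law of large numbers to copies of a mix, in order to prove uniqueness of a center. The pattern of Lemma~\ref{le:coupling}, one upper quantile set against $n-1$ equal lower quantiles, comes from \cite{WW11}, and the cancellation of its poles is in the spirit of the counterexample in \cite{S77}.

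\subsection*{Notation}

We fix an integer $n\ge2$ and put $m=n-1$. The symbol $\mu$ is reserved for the standard Cauchy distribution, with density $1/(\pi(1+x^2))$, and $X\sim\mu$ means that $X$ has law $\mu$. Besides its symmetry, we use three familiar properties of $\mu$.
\begin{itemize}
\item[(a)] If $X\sim\mu$ and $x>0$, then $\p(X>x)\le\int_x^\infty\frac{\dif y}{\pi y^2}=\frac1{\pi x}$.
\item[(b)] The average of $k$ independent variables with law $\mu$ has law $\mu$, its characteristic function being $(e^{-|s|/k})^k=e^{-|s|}$.
\item[(c)] If $\Theta$ is uniform on $(0,\pi)$, then $\cot\Theta\sim\mu$.
\end{itemize}

\section{A bound for the centers}

The necessity of \eqref{eq:main} follows by truncating and then taking expectations.

\begin{proposition}\label{pr:bound}
If $X_1,\dots,X_n\sim\mu$ and $\sum_{i=1}^nX_i\as C$, then $|C|\le C_n$.
\end{proposition}

\begin{proof}
After changing all signs if necessary, we may assume $C\ge0$. Fix $t>0$, put $u=C+mt\ge t$, and let $T_i=\max\{-t,\min\{X_i,u\}\}$. If some $X_i$ exceeds $u$, then $\sum_iT_i\ge u-mt=C$. Otherwise $T_i\ge X_i$ for every $i$. Hence $\sum_iT_i\ge C$ almost surely. By symmetry and (a),
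$$
C\le n\,\E(T_1)=n\int_t^u\p(X_1>x)\,\dif x\le\frac n\pi\log\Bigl(m+\frac Ct\Bigr).
$$
Letting $t\to\infty$ gives $C\le C_n$.
\end{proof}

\section{The set of centers of the Cauchy distribution}

Every value allowed by Proposition~\ref{pr:bound} does occur.

\begin{theorem}[Puccetti, Rigo, Wang and Wang]\label{th:cauchy}
Let $n\ge2$ and $C\in\R$. There are $X_1,\dots,X_n\sim\mu$ with $\sum_{i=1}^nX_i\as C$ if and only if $|C|\le C_n$. Equivalently, the $n$-centers of $\mu$ form the interval
$$\left[-\frac{\log(n-1)}{\pi},\ \frac{\log(n-1)}{\pi}\right].$$
\end{theorem}

The proof rests on two lemmas. The first turns an integrable sum into a constant one.

\begin{lemma}\label{le:average}
Suppose that $Y_1,\dots,Y_n\sim\mu$ and that $S=\sum_{i=1}^nY_i$ is integrable. Then there are $X_1,\dots,X_n\sim\mu$ with $\sum_{i=1}^nX_i\as\E(S)$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the average of $k$ independent copies of the vector $(Y_1,\dots,Y_n)$. By (b), each coordinate of each $Z_k$ has law $\mu$. The sequence $(Z_k)$ is therefore tight and, by Prokhorov's theorem, a subsequence converges in distribution to some $(X_1,\dots,X_n)$. The sum of the coordinates of $Z_k$ is the average of $k$ independent copies of $S$, so it tends to $\E(S)$ in probability by the law of large numbers. Since the coordinate maps and their sum are continuous on $\R^n$, we get $X_i\sim\mu$ for all $i$ and $\sum_iX_i\as\E(S)$.
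\end{proof}

The second lemma supplies an integrable sum with the extremal mean.

\begin{lemma}\label{le:coupling}
There are $Y_1,\dots,Y_n\sim\mu$ whose sum is bounded and has mean $C_n$.
\end{lemma}

\begin{proof}
Take $\Theta$ uniform on $(0,\pi/n)$ and, independently, $J$ uniform on $\{1,\dots,n\}$. Define
$$
Y_i=\cot\Theta_i,\qquad\text{where}\quad
\Theta_i=\begin{cases}\Theta&\text{if }J=i,\\ \pi-m\Theta&\text{if }J\ne i.\end{cases}
$$
The angle $\Theta_i$ is uniform on $(0,\pi/n)$ with probability $1/n$, and uniform on $(\pi/n,\pi)$ with probability $1-1/n$. So it is uniform on $(0,\pi)$, and $Y_i\sim\mu$ by (c). The sum of the $Y_i$ is
$$
S=\cot\Theta-m\cot(m\Theta).
$$
The function $\cot\theta-m\cot(m\theta)$ is continuous on $(0,\pi/n]$, and it tends to $0$ as $\theta\downarrow0$ because $\cot\theta=1/\theta+O(\theta)$. Thus $S$ is bounded. Since $\sin(m\pi/n)=\sin(\pi/n)$,
\[
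\E(S)=\frac n\pi\left[\log\frac{\sin\theta}{\sin(m\theta)}\right]_{0+}^{\pi/n}
=\frac n\pi\Bigl(\log1-\log\frac1m\Bigr)=C_n.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:cauchy}]
Necessity is Proposition~\ref{pr:bound}. Conversely, let $|C|\le C_n$ and write $C=(2p-1)C_n$ with $p\in[0,1]$. Take $(Y_1,\dots,Y_n)$ from Lemma~\ref{le:coupling}, and an independent random sign $\varepsilon\in\{-1,1\}$ with $\p(\varepsilon=1)=p$. By symmetry, $\varepsilon Y_1,\dots,\varepsilon Y_n\sim\mu$. The sum of these variables is bounded and has mean $C$, so Lemma~\ref{le:average} yields the required $X_1,\dots,X_n$.
\end{proof}

The following remarks play no part in the proof.

\begin{remark}
Lemma~\ref{le:average} obtains the mix as a weak limit. A closed formula is available if one grants the existence of the totally skewed $1$-stable law, with characteristic function $\exp(-|s|/2-\mathrm{i}s\log|s|/\pi)$; see \cite[Chapter~1]{ST94}. If $W_1,\dots,W_n$ are independent with this law, multiplying characteristic functions shows that the variables
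$$
W_i-\frac1m\sum_{j\ne i}W_j+\frac{\log m}{\pi},\qquad i=1,\dots,n,
$$
have law $\mu$, and their sum is $C_n$. Linear combinations of this kind are the device used, for another purpose, in \cite{W26}. On that route the logarithm is imported from the theory of skewed stable laws, which the proof above does not need.
\end{remark}

\begin{remark}
Our argument also shows that $[-C_n,C_n]$ is exactly the set of values of $\E(Y_1+\dots+Y_n)$, over all $Y_1,\dots,Y_n\sim\mu$ with integrable sum. On the other hand, Lemma~\ref{le:average} depends on property (b). It does not cover the non-Cauchy densities to which the original construction extends \cite[Remark~4.5]{PRWW}.
\end{remark}

\end{document}
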